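\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{The $h$-vector of the dual of a paving matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stanley conjectured that the $h$-vector of every matroid is a pure $O$-sequence. This is known for paving matroids and for matroids of corank at most two. We prove it for all cosimple matroids of corank three. In every higher corank, we prove it for the duals of the paving matroids on $n$ elements whose hyperplanes have at most $\sqrt{n/2}$ elements. In both cases, a greedy procedure produces the required order ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

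An \emph{order ideal} is a finite nonempty set $\mathcal{O}$ of monomials that contains every divisor of each of its members. It is \emph{pure} if its maximal members under divisibility all have the same degree, say $r$. In that case, the sequence $(h_0,h_1,\ldots,h_r)$, where $h_i$ counts the members of $\mathcal{O}$ of degree $i$, is a \emph{pure $O$-sequence}. The \emph{$h$-vector} of a matroid $M$ of rank $r$ is the sequence $(h_0,h_1,\ldots,h_r)$ of coefficients of
$$h_M(t)=\sum_{X}t^{|X|}(1-t)^{r-|X|},$$
where $X$ ranges over the independent sets of $M$. In 1977, Stanley \cite{stanley} proposed the following link between these notions.

\begin{conj}\label{conj:stanley}
The $h$-vector of every matroid is a pure $O$-sequence.
\end{conj}

The conjecture has been proved for several classes, among them cographic matroids \cite{merino}, lattice path matroids \cite{schweig}, cotransversal matroids \cite{oh}, and matroids of rank at most four \cite{dkk,hsz,ks}. Three results are closest to ours. De Loera, Kemper, and Klee \cite{dkk} treated corank two. Constantinescu, Kahle, and Varbaro \cite{ckv} treated the matroids of corank $d$ with at most $d+2$ series classes, which in corank three allows five classes. Merino, Noble, Ram\'irez-Ib\'a\~nez, and Villarroel-Flores \cite{paving} treated \emph{paving} matroids, that is, those in which each circuit has at least as many elements as the rank.

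We consider the duals of paving matroids. The dual of a paving matroid $P$ of rank $d$ is paving only if each hyperplane of $P$ has at most $d$ elements. Thus, \cite{paving} applies to the dual of the Fano plane, but to the dual of no other projective plane. For $d=3$, we remove this restriction entirely.

\begin{thm}\label{thm:three}
The $h$-vector of every cosimple matroid of corank three is a pure $O$-sequence.
\end{thm}

For larger $d$, we let the hyperplanes grow with the ground set.

\begin{thm}\label{thm:higher}
Let $P$ be a paving matroid of rank at least four on $n$ elements. If each hyperplane of $P$ has at most $\sqrt{n/2}$ elements, then the $h$-vector of $P^*$ is a pure $O$-sequence.
\end{thm}

For instance, the blocks of a Steiner system $S(t,k,n)$ with $2\leq t\leq k<n$ are the hyperplanes of a paving matroid of rank $t+1$. By these theorems, its dual satisfies Conjecture \ref{conj:stanley} whenever $t=2$ or $n\geq 2k^2$. We do not settle the full conjecture. In corank three, the case that we leave open is that of series classes of unequal sizes (see Corollary \ref{cor:series}).

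In Section \ref{sec:hvector}, we express the $h$-vector of $P^*$ by a sequence of integers, its demands. In Section \ref{sec:ideals}, we show that the $h$-vector is a pure $O$-sequence if the demands can be split into certain sequences, called columns, that satisfy a packing condition. Section \ref{sec:greedy} gives a greedy procedure for choosing the columns and bounds the space that it wastes. In Sections \ref{sec:three} and \ref{sec:higher}, we prove the two theorems by showing that $P$ has enough hyperplanes to make up for this waste.

For matroid terminology, see Oxley \cite{oxley}. We write $[n]$ for $\{1,2,\ldots,n\}$. Throughout, $P$ is a paving matroid of rank $d\geq 3$ on $n$ elements, $M=P^*$, and
$$e=d-2,\qquad N=n-e.$$
Thus, $M$ has rank $N-2$.

\section{Hyperplanes, demands, and columns}\label{sec:hvector}

For an integer $v$, let $\beta(v)$ be the number of monomials in $z_1,\ldots,z_e$ of degree less than $v$, and let $\gamma(v)=\beta(v)-\beta(v-1)$. Both are zero if $v\leq 0$. For $v\geq 1$, we have
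\begin{equation}\label{eq:beta}
\beta(v)=\binom{v+e-1}{e},\qquad \gamma(v)=\binom{v+e-2}{e-1},\qquad
\beta(v+1)=\Bigl(1+\frac{e}{v}\Bigr)\beta(v),
\end{equation}
and $\beta(1)+\cdots+\beta(v)=\binom{v+e}{e+1}$. The function $\gamma$ is non-decreasing.

For a hyperplane $H$ of $P$, set $k_H=|H|-e$, and let $K$ be the largest of these positive integers. Note that $K<N$. For $s\geq 1$, the \emph{demand at level $s$} is
$$D_s=\sum_H\beta(k_H-s+1).$$
It is positive if and only if $s\leq K$.

\begin{lemma}\label{lem:hvector}
We have $\sum_{s\geq 1}D_s=\sum_{v\in[N]}\beta(v)$. Also, the $h$-vector of $M$ is given by
$$h_{N-s}=\binom{N-s+d-1}{d-1}-\sum_{j\geq s}D_j,\qquad 2\leq s\leq N.$$
\end{lemma}

\begin{proof}
Since $P$ is paving, each nonspanning set of at least $d-1$ elements is in exactly one hyperplane. Thus, $\sum_H\binom{|H|}{d-1}=\binom{n}{d-1}$, which is the first assertion. The independent sets of $M$ are the complements of the spanning sets of $P$, so
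\begin{equation}\label{eq:span}
(1-t)^d\,h_M(t)=\sum_{Y\text{ spans }P}t^{n-|Y|}(1-t)^{|Y|}.
\end{equation}
The same terms sum to $1$ over all sets $Y$, and to $t^{n-|H|}$ over all subsets $Y$ of $H$. Those with $|Y|\leq d-2$ are multiples of $t^N$. Therefore
$$(1-t)^d\,h_M(t)\equiv 1-\sum_H t^{N-k_H}\pmod{t^N}.$$
The coefficient of $t^{N-s}$ in $t^{N-k_H}/(1-t)^d$ is $\sum_{j\geq s}\beta(k_H-j+1)$, and the second assertion follows.
\end{proof}

List the monomials in $z_1,\ldots,z_e$ by increasing degree, and lexicographically within each degree, so the list starts $1,z_1,\ldots,z_e,z_1^2$. For an integer $m\geq 0$, let $S(m)$ be the set of the first $m$ monomials, and set
$$m^+=|S(m)\cup z_1S(m)\cup\cdots\cup z_eS(m)|.$$
Homogenizing $S(m)$ with a new first variable $z_0$ gives a lexicographic segment, so Macaulay's theorem takes the following form (see \cite{macaulay} or \cite[Section 6.3]{hh}).

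\begin{thm}\label{thm:macaulay}
The union that defines $m^+$ is $S(m^+)$. If $A$ is any set of $m$ monomials of equal degree in $z_0,z_1,\ldots,z_e$, then $|z_0A\cup z_1A\cup\cdots\cup z_eA|\geq m^+$.
\end{thm}

The map $m\mapsto m^+$ is non-decreasing, $0^+=0$, and $\beta(v)^+=\beta(v+1)$ for $v\geq 1$. The \emph{radius} $\rho(m)$ of $m$ is the least $v\geq 0$ with $m\leq\beta(v)$. If $m>0$, then the largest degree in $S(m)$ is $\rho(m)-1$, so $\rho(m^+)=\rho(m)+1$.

A \emph{column} is a sequence $c=(c_1,c_2,\ldots)$ of nonnegative integers, all but finitely many of which are zero, with $c_s\geq c_{s+1}^+$ for all $s$. We call $c_s$ the entry at \emph{level} $s$. The positive entries of a column have strictly decreasing radii. When $d=3$, we have $\beta(v)=\rho(v)=v$ for $v\geq0$, and a column is just a sequence that strictly decreases until it reaches zero.

\begin{lemma}\label{lem:demandcolumn}
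The sequence $(D_1,D_2,\ldots)$ is a column.
\end{lemma}

\begin{proof}
Fix a large integer $T$. For each hyperplane $H$, choose a monomial $g_H$ in $z_0,z_1$ of degree $T-k_H$, so that the exponents of $z_0$ in any two of them differ by at least $K$. For $s\geq 1$, let $A_s$ be the set of monomials in $z_0,\ldots,z_e$ of degree $T-s$ that some $g_H$ divides. By the choice of exponents, no member of $A_s$ has two such divisors, so $|A_s|=D_s$. Also, $z_iA_{s+1}\subseteq A_s$ for all $i$. Theorem \ref{thm:macaulay} now gives $D_s\geq D_{s+1}^+$.
\end{proof}

\section{Pure order ideals from columns}\label{sec:ideals}

We call the elements of $[N]$ \emph{slots}. Columns $c^1,\ldots,c^g$ \emph{fit} if their positive entries can be assigned distinct slots so that the slot of each entry is at least its radius. The aim of this section is the following criterion, in which no condition is placed on the sum of the entries at level $1$.

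\begin{thm}\label{thm:criterion}
If there are columns $c^1,\ldots,c^g$ that fit and satisfy $c^1_s+\cdots+c^g_s=D_s$ for all $s\geq 2$, then the $h$-vector of $M$ is a pure $O$-sequence.
\end{thm}

For a monomial $\mu$ in $z_1,\ldots,z_e$, let $w_i(\mu)$ be the number of levels $s$ with $\mu\in S(c^i_s)$. These sets are nested, so $w_i(\mu)\geq s$ if and only if $\mu\in S(c^i_s)$. By the definition of a column,
\begin{equation}\label{eq:lipschitz}
w_i(z_k\mu)\geq w_i(\mu)-1\qquad\text{for all } k\in[e].
\end{equation}
The next lemma places intervals of lengths $w_1(\mu),\ldots,w_g(\mu)$ side by side, in a way that is compatible with multiplication by each $z_k$.

\begin{lemma}\label{lem:place}
Assume that $c^1,\ldots,c^g$ fit. There are integers $A_i(\mu)$ and $B_i(\mu)=A_i(\mu)+w_i(\mu)$, for $i\in[g]$ and $\deg\mu<N$, such that
\begin{enumerate}
\item $0\leq A_1(\mu)\leq B_1(\mu)\leq A_2(\mu)\leq\cdots\leq B_g(\mu)\leq N-\deg\mu$, and
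\item if $\nu=z_k\mu$ and $\deg\nu<N$, then $A_i(\nu)\leq A_i(\mu)$ and $B_i(\nu)\geq B_i(\mu)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first place slightly longer intervals that depend only on the degree. For $v\geq1$, let $u_i(v)$ be the number of entries of $c^i$ of radius at least $v$, and let $U_i=u_1+\cdots+u_i$, with $U_0=0$. The positive radii in a column are distinct, so $u_i(v)-u_i(v+1)\in\{0,1\}$. Since the columns fit, $U_g(v)\leq N+1-v$ for $v\in[N]$. For $v\in[N]$, set
$$b_i(v)=\max\{U_i(j)+j-v\,:\,j\in[v]\}\qquad\text{and}\qquad a_i(v)=b_i(v)-u_i(v).$$
Then $b_0(v)=0$ and $b_g(v)\leq N+1-v$. Since $u_i(j)\geq u_i(v)$ for $j\leq v$, we also have $a_i(v)\geq b_{i-1}(v)$.

Fix $i\in[g]$ and omit it from the notation. For $v<N$, we have
$$b(v+1)=\max\{b(v)-1,\,U(v+1)\}\qquad\text{and}\qquad U(v+1)\leq U(v)\leq b(v).$$
Also, $U(v+1)<U(v)$ if $u(v+1)<u(v)$. Thus, one of the following holds:
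\begin{itemize}
\item[(i)] $u(v+1)=u(v)-1$, $a(v+1)=a(v)$, and $b(v+1)=b(v)-1$;
\item[(ii)] $u(v+1)=u(v)$, $a(v+1)=a(v)-\delta$, and $b(v+1)=b(v)-\delta$, for some $\delta\in\{0,1\}$.
\end{itemize}
Set $\varepsilon(1)=0$, and let $\varepsilon(v+1)$ be $\varepsilon(v)$ in case (i) and $\delta$ in case (ii).

Let $\mu$ have degree $v-1$. If $\rho(m)\geq v+1$, then $\mu\in S(m)$, and if $\mu\in S(m)$, then $\rho(m)\geq v$. Hence $u(v+1)\leq w(\mu)\leq u(v)$, and so $\theta(\mu)=u(v)-w(\mu)$ is $0$ or $1$. Define
$$A(\mu)=a(v)+\varepsilon(v)\,\theta(\mu),\qquad\text{so that}\qquad B(\mu)=b(v)-\bigl(1-\varepsilon(v)\bigr)\theta(\mu).$$
Property (1) holds since $[A(\mu),B(\mu)]\subseteq[a(v),b(v)]$.

For property (2), first consider case (i). Inequality (\ref{eq:lipschitz}) gives $\theta(\nu)\leq\theta(\mu)$, and since $\varepsilon(v+1)=\varepsilon(v)$, both inequalities follow. In case (ii), we have $\theta(\mu)=0$, so
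$$A(\nu)=A(\mu)-\delta\bigl(1-\theta(\nu)\bigr)\qquad\text{and}\qquad
B(\nu)=B(\mu)-\delta-(1-\delta)\,\theta(\nu),$$
and again both inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We use the $d$ variables $x,y,z_1,\ldots,z_e$. Call the intervals $[A_i(\mu),B_i(\mu)]$ of Lemma \ref{lem:place} the \emph{pieces} of $\mu$. To a monomial $x^\alpha y^{\alpha'}\mu$ of degree $N-s$, where $s\geq 2$, attach the interval
$$[\alpha,\;N-\deg\mu-\alpha'].$$
For fixed $\mu$, this is a bijection onto the intervals of length $s$ in $[0,N-\deg\mu]$ with integer ends. Let $\mathcal{O}$ be the set of monomials $x^\alpha y^{\alpha'}\mu$ of degree at most $N-2$ whose interval is contained in no piece of $\mu$.

Take a monomial of degree less than $N-2$. Multiplying it by $x$ raises the left end of its interval by one, and multiplying it by $y$ or $z_k$ lowers the right end by one. With property (2), it follows that if the monomial is not in $\mathcal{O}$, then none of these products is. Thus, $\mathcal{O}$ is closed under taking divisors.

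Now assume that the monomial is in $\mathcal{O}$. Its interval has length at least three, so the intervals of its products with $x$ and with $y$ overlap in an interval of positive length. If both were contained in pieces of $\mu$, then, by property (1), they would be in the same piece, and so would their union. Thus, one of the two products is in $\mathcal{O}$. Hence each maximal member of $\mathcal{O}$ has degree $N-2$.

Finally, we count. Since the columns fit, each monomial in $S(c^i_j)$ has degree less than $N$. For $2\leq s\leq N$, the number of monomials of degree $N-s$ that are not in $\mathcal{O}$ is therefore
$$\sum_{i}\sum_\mu\max\{w_i(\mu)-s+1,\,0\}=\sum_i\sum_{j\geq s}c^i_j=\sum_{j\geq s}D_j.$$
By Lemma \ref{lem:hvector}, the set $\mathcal{O}$ has $h_{N-s}$ members of degree $N-s$. In particular, it is nonempty since $h_0=1$.
\end{proof}

\begin{example}
For the Fano plane, $N=6$ and the demands are $(14,7)$. The columns $(6,5)$ and $(4,2)$ fit. Write $z$ for $z_1$. The pieces of length two are $[0,2]$, for $\mu\in\{1,z,z^2,z^3,z^4\}$, and $[2,4]$, for $\mu\in\{1,z\}$. The maximal members of $\mathcal{O}$ are
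$$x^4,\quad x^3y,\quad xy^3,\quad x^3z,\quad xy^2z,\quad x^2z^2,\quad xyz^2,\quad xz^3,$$
and we get the $h$-vector $(1,3,6,10,8)$ of $F_7^*$.
\end{example}

\section{A greedy choice of columns}\label{sec:greedy}

We choose the columns one at a time, filling each before starting the next. This is similar in spirit to the lexicographic submodules in Hulett's extension of Macaulay's theorem \cite{hulett}, although we do not use that result.

The procedure keeps track of the \emph{free} slots and of \emph{remainders} $R_s$, where $R_s>0$ for $s\in[p]$ and $R_s=0$ for $s>p$. At the start, all slots are free, $R_s=D_s$, and $p=K$. A \emph{round} can be run if $p\geq2$ and at least $p$ slots are free. Let $v_1>v_2>\cdots$ be the free slots at the start of the round. Let $q$ be the largest $s\in[p]$ with $R_s>\beta(v_s)$, or $0$ if there is none. The round produces a sequence $c$, with $c_s=0$ for $s>p$, in two steps.
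\begin{enumerate}
\item For $s=p,p-1,\ldots,q+1$ in turn, set $c_s=R_s$ and assign it the least free slot that is at least $\rho(R_s)$. We call these entries \emph{closing}.
\item For $s\in[q]$, set $c_s=\beta(v_q+q-s)$ and assign it the slot $v_s$. We call these entries \emph{regular}.
\end{enumerate}
In step (1) we have $\rho(R_s)\leq v_s$, so, by downward induction, the required slot exists and is at most $v_s$. Thus, $v_1,\ldots,v_q$ are still free in step (2), and $v_q+q-s\leq v_s$.

The round is \emph{sound} if $c$ is a column and $R_s>c_s$ for all $s\in[q]$. After a sound round, we replace each $R_s$ by $R_s-c_s$, and $p$ by $q$. The inequality $c_s\geq c_{s+1}^+$ always holds for $s\in[q]$: it is an equality if $s<q$, and $c_{q+1}\leq\beta(v_q-1)$. So a round is sound if and only if
\begin{itemize}
\item[(S1)] $R_s\geq R_{s+1}^+$ for $q<s<p$, and
\item[(S2)] $R_s>\beta(v_q+q-s)$ for $s\in[q]$.
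\end{itemize}
If a sequence of sound rounds, possibly empty, ends with $p\leq1$, then Theorem \ref{thm:criterion} applies to the columns that it produces.

An entry $m$ with slot $v$ has \emph{displacement} $v-\rho(m)$ and \emph{loss} $\beta(v)-m$. Let $\Delta_s$ be the sum of the displacements of the entries at level $s$, and let $\Lambda$ be the sum of all losses.

\begin{lemma}\label{lem:loss}
After any sequence of sound rounds, let $F$ be the set of free slots, and let $\zeta$ be the number of assigned slots that are less than some free slot. Then
\begin{enumerate}
\item $\sum_sR_s=\sum_{v\in F}\beta(v)+\Lambda$,
\item $\Delta_s\leq K-s$ for $s\in[K]$, and $\Delta_s+\zeta\leq K-s$ for $s\in[p]$,
\item $\Delta_s=0$ if the first round has a closing entry at level $s$, and
\item $\Lambda\leq\binom{K+1}{2}\gamma(N)$, and if $d=3$, then $\Lambda=\sum_s\Delta_s$.
\end{enumerate}
\end{lemma}

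\begin{proof}
Part (1) follows from the first assertion of Lemma \ref{lem:hvector}.

Regular entries take the largest free slots. So, at any time, an assigned slot that is less than a free slot belongs to a closing entry. Fix a level $s$. The displacement of a regular entry at level $s$ is the number of slots between $v_q$ and $v_s$ that were assigned before its round. The displacement of a closing entry $m$ at level $s$ with slot $v$ is the number of slots in $\{\rho(m),\ldots,v-1\}$, all of which were assigned earlier. In both cases, the slots that we count belong to closing entries at levels greater than $s$. If $s\leq p$, then the same holds for the slots that $\zeta$ counts.

No slot is counted twice for level $s$. Indeed, after a round with a regular entry at level $s$, all free slots are less than the slot $v_q$ of that round, and so are all slots that are counted later. Also, a closing entry is the last entry at its level. Since there are at most $K-s$ closing entries at levels greater than $s$, part (2) follows.

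The closing entries of the first round have distinct radii, so each gets its radius as its slot. This proves part (3).

An entry with displacement $j$ has loss at most $j\gamma(N)$ if it is regular, and at most $(j+1)\gamma(N)$ if it is closing. With part (2), this gives $\Lambda\leq\sum_{s\in[K]}(K-s+1)\gamma(N)$. If $d=3$, then loss and displacement are equal. Thus, part (4) holds.
\end{proof}

\begin{example}
For the projective plane $PG(2,3)$, we have $N=12$ and the demands are $(39,26,13)$. Four rounds give the columns
$$(12,11,10),\qquad(9,8,3),\qquad(7,6),\qquad(5,1),$$
and end with $p=1$. Thus, the $h$-vector $(1,3,6,10,15,21,28,36,45,42,27)$ of the dual of $PG(2,3)$ is a pure $O$-sequence.
\end{example}

\section{Cosimple matroids of corank three}\label{sec:three}

The paving matroids of rank three are the simple matroids of rank three. In this section $d=3$, so the hyperplanes are lines and $N=n-1$. Let $L$ be the number of lines of $P$. Let $\ell$ be a longest line, so $|\ell|=K+1$, and let $\ell'$ be longest among the others, say $|\ell'|=K'+1$. Set $J=N-K$, the number of points that are not on $\ell$. The next bound combines two standard counts for linear spaces.

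\begin{lemma}\label{lem:lines}
We have $L>KK'-\binom{K'+1}{2}+J/2$.
\end{lemma}

\begin{proof}
Let $J_0=K'(K'+1)$, so we must show that $L>KK'+(J-J_0)/2$. The lines that join a point of $\ell-\ell'$ to a point of $\ell'-\ell$ are distinct, so $L\geq KK'+2$. This suffices if $J\leq J_0$. Now assume that $J>J_0$. There are $(K+1)J$ pairs of points with exactly one point on $\ell$, and each line contains at most $K'$ of these pairs. Since $K'\leq K$,
$$L\geq\frac{(K+1)J}{K'}=(K+1)(K'+1)+\frac{K+1}{K'}(J-J_0)>KK'+(J-J_0),$$
which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We may assume that $K\geq2$. Run rounds for as long as possible; at least one can be run since $K<N$. Let $L_s=D_s-D_{s+1}$. This is the number of lines with more than $s$ points, so $L=L_1\geq L_2\geq\cdots$.

We first show that every round is sound. Consider the state after $g\geq0$ sound rounds, and assume that $p\geq2$. All entries at levels in $[p]$ have been regular, so
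\begin{equation}\label{eq:differences}
R_s-R_{s+1}=L_s-g\qquad\text{for } s<p.
\end{equation}
In each of the $g$ columns, the entry at level $p$ exceeds that at level $p+1$. The entries at these two levels sum to $D_p-R_p$ and $D_{p+1}$, respectively, so $L_p\geq g+R_p>g$. By Equation (\ref{eq:differences}), we get
\begin{equation}\label{eq:strict}
R_1>R_2>\cdots>R_p>0.
\end{equation}
If another round can be run, then this gives (S1), and, since $R_q>v_q$ when $q>0$, it also gives (S2).

Assume that the procedure stops after $g$ rounds with $p\geq2$. Then the free slots are $v_1>\cdots>v_f$ for some $f<p$, and $v_s\leq f+1-s+\zeta$ for $s\in[f]$. For $s\in[p]$, set
$$T_s=R_s-\max\{f+1-s,\,0\}.$$
By (\ref{eq:strict}), we have $R_s\geq p+1-s$, so each $T_s$ is positive. By Equation (\ref{eq:differences}), we have $T_1-T_2\geq L-g-1$. With parts (1) and (4) of Lemma \ref{lem:loss}, this gives
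\begin{equation}\label{eq:failure}
L-g+1\leq\sum_{s\in[p]}T_s\leq f\zeta+\sum_s\Delta_s.
\end{equation}

If $K'<s\leq K$, then $D_s=K-s+1\leq N-s+1$, so the first round has a closing entry at level $s$. Thus, $\Delta_s=0$ for such $s$, and $f<p\leq K'$. By part (2) of Lemma \ref{lem:loss}, the right side of (\ref{eq:failure}) is at most
$$\sum_{s\in[K']}(K-s)=KK'-\binom{K'+1}{2}.$$
The first round uses $K$ slots and each later round uses at least two, so $g-1\leq J/2$. Therefore $L\leq KK'-\binom{K'+1}{2}+J/2$, contrary to Lemma \ref{lem:lines}. So the procedure ends with $p\leq1$, and Theorem \ref{thm:criterion} applies.
\end{proof}

Theorem \ref{thm:three} extends to series classes of equal size by scaling the order ideal.

\begin{cor}\label{cor:series}
Let $M'$ be obtained from a cosimple matroid $M$ of corank three by replacing each element by a series class of size $w$. Then the $h$-vector of $M'$ is a pure $O$-sequence.
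\end{cor}

\begin{proof}
The dual of $M'$ is obtained from $P$ by replacing each element by $w$ parallel elements. In Equation (\ref{eq:span}) for $M'$, group the spanning sets by the parallel classes that they meet. This gives $h_{M'}(t)=(1+t+\cdots+t^{w-1})^3\,h_M(t^w)$. Let $\mathcal{O}$ be the pure order ideal in $x,y,z$ that we constructed for $M$. The monomials $x^ay^bz^c$ with $x^{\lfloor a/w\rfloor}y^{\lfloor b/w\rfloor}z^{\lfloor c/w\rfloor}\in\mathcal{O}$ form a pure order ideal, and $h_{M'}(t)$ counts them by degree.
\end{proof}

\section{Paving matroids of higher rank}\label{sec:higher}

When $d\geq4$, the remainders need not form a column merely because they decrease. We use instead that the demands grow from level to level by a larger factor than the regular entries do, as long as those entries have radius at least $K$.

\begin{proof}[Proof of Theorem \ref{thm:higher}]
We may assume that $K\geq2$. Let $\eta=K+e$, the size of a largest hyperplane. Since $n\geq2\eta^2$, we have $N\geq4K$. Run rounds for as long as $p\geq2$ and at least $p$ free slots are $K$ or greater. At least one round is run, and every regular entry has radius at least $K$.

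We first show that every round is sound. For $s<p$, set
$$G_s=R_s-\Bigl(1+\frac{e}{K}\Bigr)R_{s+1}.$$
At the start, $G_s\geq0$ by Equation (\ref{eq:beta}), since $k_H-s\leq K$ for each hyperplane $H$. A sound round with $s<q$ has $c_s=\beta(u+1)$ and $c_{s+1}=\beta(u)$ for some $u\geq K$, so it increases $G_s$ by
$$\Bigl(\frac{e}{K}-\frac{e}{u}\Bigr)\beta(u)=\Bigl(\frac{u}{K}-1\Bigr)\gamma(u+1)\geq0.$$
In the first round, $u=N-s\geq3K$. So after one or more sound rounds, $G_s\geq2\gamma(N-s+1)$ for all $s<p$.

Now consider a round for which all earlier rounds were sound. Condition (S2) follows by downward induction from $R_q>c_q$ since, for $s<q$,
$$R_s\geq\Bigl(1+\frac{e}{K}\Bigr)R_{s+1}>\Bigl(1+\frac{e}{K}\Bigr)c_{s+1}\geq c_s.$$
In the first round, (S1) holds by Lemma \ref{lem:demandcolumn}. In a later round, take $q<s<p$ and let $v=\rho(R_{s+1})$. Then $1\leq v\leq v_{s+1}\leq N-s$, so
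$$R_{s+1}^+\leq\beta(v+1)=\beta(v-1)+\gamma(v)+\gamma(v+1)\leq R_{s+1}+2\gamma(N-s+1)\leq R_s.$$
Thus, (S1) holds, and the round is sound.

Assume that the procedure stops with $p\geq2$. At most $p-1$ free slots are $K$ or greater, and $\zeta\leq K-p$ by part (2) of Lemma \ref{lem:loss}. Hence no free slot exceeds $2K-2$. Since $\beta(v)\leq v\gamma(N)$ for $v\in[N]$, parts (1) and (4) of that lemma give
\begin{equation}\label{eq:upper}
R_1\leq\biggl(\binom{2K-1}{2}+\binom{K+1}{2}\biggr)\gamma(N)\leq\frac{5K^2}{2}\,\gamma(N)\leq\frac{5n}{4}\,\gamma(N).
\end{equation}

We next bound $R_1$ from below. For $m\geq e+1$, we have
$$\gamma(m-e)=\binom{m-2}{e-1}=\frac{e(e+1)}{m(m-1)}\binom{m}{e+1}.$$
Since $\sum_H\binom{|H|}{e+1}=\binom{n}{e+1}$, it follows that
$$D_1-D_2=\sum_H\gamma(k_H)\geq\frac{n(n-1)}{\eta(\eta-1)}\,\gamma(N)\geq\frac{n^2}{\eta^2}\,\gamma(N)\geq2n\,\gamma(N).$$
In each column, the entries at levels $1$ and $2$ are regular, so $c_1-c_2\leq\gamma(v)$, where $v$ is the slot of $c_1$. These slots are distinct and $e\geq2$, so the sum of these differences is at most
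$$\sum_{v\in[N]}\gamma(v)=\beta(N)=\frac{n-1}{e}\,\gamma(N)\leq\frac{n}{2}\,\gamma(N).$$
Therefore $R_1\geq R_1-R_2\geq\frac{3n}{2}\gamma(N)$, contrary to (\ref{eq:upper}). So the procedure ends with $p\leq1$, and Theorem \ref{thm:criterion} applies.
\end{proof}

\end{document}
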